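# Lindbladian Many-Body Localization to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lindbladian of the random-field Ising chain with dephasing or damping is diagonalized by an exponentially local similarity transformation, for chains of any length, once a small fraction of the random fields is redrawn to remove resonances. At fixed interaction, transverse field and dissipation, this fraction vanishes as a power of the disorder strength $h$. The whole spectrum is then localized. All $4^L$ eigenstates have bounded operator-space entanglement, and dressed coherences decay at a rigid rate at all times. The diagonal degrees of freedom localize too. Without redrawing, the same conclusions hold with probability at least $\exp(-h^{-c}L)$.

*Introduction.*— In an isolated chain, many-body localization (MBL) [1] is described by a complete set of quasi-local integrals of motion [2]. Imbrie devised a multiscale construction of them under an assumption on level statistics [3]. De Roeck, Giacomin, Huveneers and Prośniak constructed them without that assumption on a resonance-free event, whose probability decays slowly but exponentially with the length [4]. Recent work proves MBL for typical samples, either under the level-statistics assumption [5,6] or for chains with heavy-tailed weak links [6]. All these results concern Hermitian operators.

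Dissipation makes the Hamiltonian's integrals of motion decay [7]. Hamazaki, Nakagawa, Haga and Ueda proposed that localization nevertheless survives in the eigenstates of the Lindbladian itself, where it fixes the decay rate of coherence [8]. Their evidence was exact diagonalization for $L\le7$ and first-order perturbation theory, and they left higher orders and resonances open. Localization has also been studied for free-fermion Lindbladians [9] and for non-Hermitian Hamiltonians [10], where its survival in long chains is debated [11]. We know of no all-orders localization theorem for a general interacting Lindbladian or non-Hermitian chain.

Here we prove one for the model of Ref. [8], with both of its dissipators. The bounds cover the entire spectrum and are uniform in the length. The main tool is a diagonalization theorem for non-normal chains, which is the non-Hermitian counterpart of Theorem 1 of Ref. [4].

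*Dissipative spin chains with disorder.*— Observables evolve with the generator

$$\mathcal L^\dagger\hat O=i[\hat H,\hat O]+\sum_x\Big(\hat\Gamma_x^\dagger\hat O\hat\Gamma_x-\tfrac12\{\hat\Gamma_x^\dagger\hat\Gamma_x,\hat O\}\Big),$$

$$\hat H=J\sum_{x=1}^{L-1}\hat Z_x\hat Z_{x+1}+\sum_{x=1}^L(g\hat X_x+h_x\hat Z_x).$$

The fields $h_x$ are independent and uniform in $[-h,h]$. The jump operator is $\sqrt\gamma\hat Z_x$ for dephasing and $\sqrt{\gamma/2}(\hat X_x-i\hat Y_x)$ for damping. Put

$$\omega_x=\operatorname{sgn}(h_x)\sqrt{h_x^2+g^2},\qquad p_x=g^2/\omega_x^2,\qquad \chi_x=\sqrt{1-p_x}.$$

Define a tilted spin by $\omega_x\hat\tau_x^z=g\hat X_x+h_x\hat Z_x$. The operators on a site have the orthonormal basis

$$|0\rangle=\hat1,\qquad |z\rangle=\hat\tau^z,\qquad |\pm\rangle=\sqrt2\,\hat\tau^\pm .$$

The labels $\pm$ are off-diagonal degrees of freedom, or coherences, and $0,z$ are diagonal ones. Let $s_x=\pm1$ on $|\pm\rangle$, and let $s_x=0$ otherwise and outside the chain. For a label configuration $\alpha$ set

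$$\kappa_x=2J\chi_x(\chi_{x-1}s_{x-1}+\chi_{x+1}s_{x+1}),\qquad R_x=(\gamma^2p_x^2-\kappa_x^2)^{1/2},$$

with $R_x$ positive or positive imaginary. Define $d_x(\alpha)$ by the following table.

| $\alpha_x$ | dephasing | damping |
|---|---|---|
| $\pm$ | $\pm2i\omega_x-\gamma(2-p_x)$ | $\pm2i\omega_x-\gamma(1+p_x/2)$ |
| $0$ | $-\gamma p_x+R_x$ | $-i\kappa_x$ |
| $z$ | $-\gamma p_x-R_x$ | $i\kappa_x-\gamma(2-p_x)$ |

The support of $\alpha$ is the set of sites with $\alpha_x\ne0$, and $|\alpha|$ is its size. Observables are measured in operator norm, and super-operators in the norm induced by the Hilbert–Schmidt norm.

*Lindbladian MBL.*— Our main result is the following.

**Theorem 1.** Fix $J\in\mathbb R$, $g\ne0$, $\gamma>0$ and either dissipator. There are absolute constants $c,C>0$ and a threshold $h_0(J,g,\gamma)$ such that, for $h\ge h_0$ and every $L$, some set $\Omega_L\subset[-h,h]^L$ has the following properties.

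**(a) Abundance.** $\mathbb P(\Omega_L)\ge\exp(-h^{-c}L)$. Moreover, a random sample can be moved into $\Omega_L$ by a redrawing procedure that changes each given field with probability at most $h^{-c}$.

**(b) Integrals of motion.** For every sample in $\Omega_L$ there is an invertible $\mathcal U$ with

$$\mathcal U^{-1}\mathcal L^\dagger\mathcal U=\sum_xd_x+\sum_I\Phi_I,\qquad \sum_{I\ni x,\ |I|=n}\|\Phi_I\|\le h^{-2-cn}.$$

Here $\Phi_I$ is diagonal in the labels and acts on the interval $I$. The projectors $\mathcal U|a\rangle\langle a|_x\,\mathcal U^{-1}$, $a\in\{0,z,+,-\}$, form a complete commuting set of integrals of motion. Each is a sum over $j\ge0$ of terms supported within distance $j+2$ of $x$, of norm at most $h^{-cj}$ for $j\ge1$.

**(c) Area law.** For all $4^L$ configurations, the eigenstates $\mathcal U|\alpha\rangle$ of $\mathcal L^\dagger$ and $(\mathcal U^{-1})^\dagger|\alpha\rangle$ of $\mathcal L$ have operator-space entanglement entropy (OSEE) at most $7$ across every cut.

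**(d) Rigid decay.** The eigenvalues obey

$$\Big|\lambda_\alpha-\sum_xd_x(\alpha)\Big|\le|\alpha|h^{-2-c}.\tag{1}$$

The eigenstate $\mathcal U|\alpha\rangle$ is proportional to an observable $\hat O_\alpha=\sum_{j\ge0}\hat O_{\alpha,j}$. The leading term is a product operator of norm at least one. It equals $\sqrt2\hat\tau_x^\pm$ at the coherences and is diagonal elsewhere. It is trivial beyond distance one from the support of $\alpha$. For $j\ge1$, the term $\hat O_{\alpha,j}$ acts within distance $j$ of that support and has norm at most $C^{|\alpha|}h^{-cj}$.

*Rigidity of the decay rate.*— By (d), every initial state satisfies

$$\langle\hat O_\alpha\rangle_t=e^{\lambda_\alpha t}\langle\hat O_\alpha\rangle_0\qquad\text{for all }t\ge0 .$$

Suppose $\alpha$ has $q$ coherences and $q'$ labels $z$. Up to an error $|\alpha|h^{-3/2}$, the decay rate is $2\gamma q$ for dephasing and $\gamma q+2\gamma q'$ for damping. This holds for every $q\le L$, so it includes the middle of the spectrum. Equation (1) also resolves the corrections of order $g^2/h^2$.

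The theorem has a consequence for unmodified samples of any length.

**Corollary 2.** Let $n=\lfloor h^{c/2}\rfloor$, and fix a segment of $3n$ sites in a chain with independent fields. With probability at least $1-3h^{-c/2}$, Theorem 1 applies to the isolated segment. Its observables $\hat O_\alpha$, for all $\alpha$ supported in the middle third, then obey

$$\big|\langle\hat O_\alpha\rangle_t-e^{\lambda_\alpha t}\langle\hat O_\alpha\rangle_0\big|\le t\,e^{-n}$$

under the dynamics of the full chain, for every initial state.

*Discussion.*— Reference [8] argued that diagonal degrees of freedom can delocalize because they feel no random field. On $\Omega_L$ they do not. Their relaxation rates are random at order $h^{-2}$, through $p_x$, while the remaining couplings can be reduced to order $h^{-3}$.

Our proof follows the strategy of Refs. [3,4]. From them we take the multiscale elimination, the different treatment of diagrams with much and with little overlap, and the joint integration over denominators. The expansion of a generator with two diagonal attachments is the "triad" of Ref. [4], and matrix units also organize the expansion in Ref. [5].

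Three ingredients differ. Nilpotent gates replace unitary rotations and remove all factorials from the counting. A matching argument supplies the integration variables. The Lovász local lemma turns local resonance bounds into the redrawing statement.

We do not prove localization of a typical unmodified infinite chain. That would require diagonalizing resonant regions, and for a non-normal operator level spacings do not control the resolvent. Our threshold $h_0$ is very large, and we prove nothing about the random-matrix regime or the transition point.

*Conclusion and outlook.*— At strong disorder, every typical sample agrees on all but a small fraction of its sites with one whose Lindbladian is completely localized. The open question is whether the resonant regions that we removed can start an avalanche. Proposition 3 below also applies to non-Hermitian Hamiltonians, such as an open interacting chain with asymmetric hopping in a strong random potential.

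---

# Supplemental Material

## I. Diagonalization of a non-Hermitian chain

### A. Statement

Each site of $[1,L]$ carries at most four orthonormal labels and an independent parameter $u_x$, uniform in $[0,1]$. The other sites of $\mathbb Z$ carry one label and no parameter, so intervals may stick out of the chain. For functions of $u$ we use the submultiplicative norm $\|f\|_{\rm Lip}=\sup|f|+\operatorname{Lip}f$, with the maximum distance on $u$.

A *unit* is an operator $E=|\alpha\rangle\langle\alpha'|_I$ on an interval $I$ that meets the chain and has $|I|\ge10$. Its *active set* is $S=\{x:\alpha_x\ne\alpha'_x\}$. We require $I$ to contain all sites within distance two of $S$.

Two units are *linked* if some site in both intervals is active in at least one of them. Unlinked units commute. The product of linked units is zero or a unit on the union of their intervals. Its active set contains $S\triangle S'$ and is contained in $S\cup S'$.

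Consider $M=D+V$, with small parameters $\epsilon,\eta$ and an integer $P\ge1$, under three assumptions.

**(A1)** $D=\sum_xd_x$ is diagonal. The complex function $d_x$ is $C^1$ in $u$ and involves only the labels and parameters at $x-1,x,x+1$. Thus $[D,E]=\Delta^0E$ for a scalar $\Delta^0$ that involves only sites within distance two of $S$.

**(A2)** $V=\sum_Ev_EE$ is a finite sum over distinct units. Each $v_E$ depends only on $u_I$, and $\|v_E\|_{\rm Lip}\le\epsilon^{|I|}$.

**(A3)** For every off-diagonal unit and every $x\in S$,

$$\Theta_x:=\max_{|\zeta|=1}\inf_u\operatorname{Re}(\zeta\,\partial_x\Delta^0)\ge1 .$$

With $\Theta=\max_{x\in S}\Theta_x$, we also have $|\partial_y\Delta^0|\le\min(\Theta/\eta,\epsilon^{-P})$ for all $y$.

**Proposition 3.** For every $P$ there are $a\in(0,10^{-3})$ and $\epsilon_0>0$ with the following property. Assume (A1)–(A3) with $\epsilon<\epsilon_0$ and $\eta=\epsilon^a$. Then there are events $B_I$, indexed by intervals $I\subset[1,L]$, that depend only on $u_I$ and have $\mathbb P(B_I)\le\eta^{|I|/2}$. If none occurs,

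$$U^{-1}MU=D+\sum_I\Phi_I,\qquad U=(1-A_1)(1-A_2)\cdots,$$

where each $A_i$ is a multiple of an off-diagonal unit on an interval $I_i$, and $\Phi_I$ is diagonal. For all $x$ and $n$,

$$\sum_{I_i\ni x,\ |I_i|=n}\|A_i\|+\sum_{I\ni x,\ |I|=n}\|\Phi_I\|\le\epsilon^{n/2}.\tag{S1}$$

In the proof, $C$ denotes absolute constants, and we fix

$$\beta=0.999,\quad \ell_k=10(5/4)^k,\quad m=2P+4,\quad N=2688m,\quad a=\frac{1-\beta}{24N},\quad K=\eta^{-4N}.$$

Thus $K^3=\epsilon^{-(1-\beta)/2}$.

### B. Elimination scheme

We first describe the algebra, assuming that no denominator vanishes.

A *diagram* is a binary tree. Each vertex $v$ carries a unit, with interval $I_v$ and active set $S_v$, and a weight $w_v$.

- A leaf has weight $|I_v|$ and a coefficient.
- An inner vertex, or *merger*, carries a nonzero product of the units of its two children, which must be linked. Its weight is the sum of theirs.
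- Some vertices are *marked* and carry up to three denominators.

The diagram stands for its root unit multiplied by a sign, all leaf coefficients, and the inverses of all denominators. It is *regular* if its root has $|I|\ge\beta w$.

At the start of stage $k$, the operator is $D+\sum_{T\in\mathcal T_k}T$. Here $\mathcal T_k$ is a finite list of regular diagrams whose off-diagonal members have $w\ge\ell_k$. The list $\mathcal T_0$ consists of the terms of $V$.

Let $\mathcal D_k$ be the diagonal members with $w<\ell_k/2$, and put $D_k=D+\sum_{F\in\mathcal D_k}F$. Let $\mathcal E_k$ be the off-diagonal members with $w<\ell_{k+1}$.

For $T\in\mathcal E_k$ we have $[D_k,T]=\Delta T$, where $\Delta$ is a function of the labels outside $I_T$. Put $A_T=T/\Delta$. An off-diagonal unit satisfies $EFE=0$ for every diagonal $F$. Hence $(1-A_T)^{-1}=1+A_T$ and

$$(1+A_T)(D_k+T)(1-A_T)=D_k.\tag{S2}$$

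**Generators.** Let $\Delta_{ij}$ be the contribution to $\Delta$ from $D$ and from the members of $\mathcal D_k$ supported in $I_T$ enlarged by $i$ sites on the left and $j$ on the right. Members of $\mathcal D_k$ are shorter than $I_T$, so none sticks out on both sides. Therefore $l_i=\Delta_{ij}-\Delta_{i-1,j}$ is independent of $j$, and $r_j=\Delta_{ij}-\Delta_{i,j-1}$ is independent of $i$. Telescoping in both indices gives

$$\frac1\Delta=\frac1{\Delta_{00}}-\sum_{i\ge1}\frac{l_i}{\Delta_{i0}\Delta_{i-1,0}}-\sum_{j\ge1}\frac{r_j}{\Delta_{0j}\Delta_{0,j-1}}+\sum_{i,j\ge1}\frac{l_ir_j}{\Delta_{i-1,j}\Delta_{i,j-1}}\Big(\frac1{\Delta_{ij}}+\frac1{\Delta_{i-1,j-1}}\Big).$$

Now $l_iT=\sum_F[F,T]$, summed over the linked $F\in\mathcal D_k$ that stick out by exactly $i$ sites on the left. The same holds for $r_j$ on the right.

Thus $A_T$ is a sum of diagrams, called *generators*, each obtained by merging $T$ with at most two members of $\mathcal D_k$. The unit of a generator fixes all labels on which its new denominators depend, so these are scalars. We mark its root $v$ with them and with the scale $\ell_v=\ell_k$. Then

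$$S_v=S_T,\qquad \beta\ell_v\le|I_v|\le w_v\le\tfrac94\ell_v.\tag{S3}$$

Products of two generators of the same $T$ vanish, so $1-A_T$ factors into gates $1-A$, one for each generator.

Every denominator is specified by a stage $k$ and an off-diagonal unit $|\alpha\rangle\langle\alpha'|_I$ with $|I|\ge\beta\ell_k$:

$$\Delta=\Delta^0+\sum_{F\in\mathcal D_k,\ I_F\subset I}\big(F(\alpha)-F(\alpha')\big).\tag{S4}$$

**Conjugation.** Apply (S2) to the members of $\mathcal E_k$ one at a time, in a fixed order. Each step leaves $D_k$ unchanged and removes $T$. It replaces every other term $X$ by

$$X+[A_T,X]-A_TXA_T .$$

Expand in generators, and drop unlinked pairs from the commutator. A product $A'XA''$ vanishes unless $X$ is active on all of $S_T$, and in that case both mergers are linked. The new terms are therefore diagrams. We call them *raw*. Each has $w\ge\ell_k+\ell_k/2$.

**Resummation.** Keep the regular raw diagrams. For an irregular one, extend its interval to the right to length $\lfloor\beta w\rfloor$, and expand it in units on that interval. Add all contributions to the same unit, and regard the result as a new leaf. Since $\lfloor\frac32\beta\ell_k\rfloor\ge\ell_{k+1}$, these leaves, the regular raw diagrams and $\mathcal T_k\setminus\mathcal E_k$ form an admissible list $\mathcal T_{k+1}$.

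The combinatorial structure does not depend on $u$. Two facts follow from it.

**(F1)** Scales strictly increase from a marked vertex to any marked ancestor.

**(F2)** On the path from a marked vertex $v$ to the root, every off-diagonal subtree that is merged in has length at least $\beta\ell_v$.

For (F2), such a merger occurs at a stage $k$ with $\ell_k\ge\ell_v$. An off-diagonal participant at that stage is an off-diagonal member of $\mathcal T_k$ or contains one.

### C. Number of diagrams

**Lemma 4.** Over all stages, at most $C^w$ diagrams of weight $w$ contain a given site. This includes generators and raw diagrams.

*Proof.* For a list $\mathcal F$ put $\|\mathcal F\|_\mu=\sup_x\sum_{T\in\mathcal F,\,I_T\ni x}e^{-\mu w_T}$. Let

$$\mu_0=5,\qquad \nu_k=B/\sqrt{\ell_k},\qquad \mu_{k+1}=\mu_k+2\nu_k,$$

with $B$ a large constant. The sequence $\mu_k$ is bounded. We show by induction that $\|\mathcal T_k\|_{\mu_k}\le1-2^{-k-1}$. For $k=0$, this holds because at most $n16^n$ units of length $n$ contain a given site.

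A generator is determined by at most three members of $\mathcal T_k$ and at most eight further choices. By (S3), the list $\mathcal A_k$ of generators therefore satisfies

$$\|\mathcal A_k\|_{\mu_k+\nu_k}\le C\ell_k^3e^{-\nu_k\ell_k}\le\nu_k/8 .$$

The order of elimination is fixed. A raw diagram is thus determined by its starting member of $\mathcal T_k$ and by two *sets* of generators, those multiplied on the left and those on the right. If it has weight $w$ and contains $x$, all its constituents lie in a fixed window of $2w$ sites. The number of such diagrams is at most

$$e^{(\mu_k+\nu_k)w}\,2w\,\exp\big(4w\|\mathcal A_k\|_{\mu_k+\nu_k}\big)\le2w\,e^{(\mu_{k+1}-\nu_k/2)w}.$$

The raw diagrams contribute at most $\sum_{w\ge\ell_k}2we^{-\nu_kw/2}\le2^{-k-3}$ to $\|\mathcal T_{k+1}\|_{\mu_{k+1}}$, uniformly in $k$ for large $B$. The new leaves contribute at most $\sum_{n\ge\ell_{k+1}}n(16e^{-5})^n\le2^{-k-3}$. This closes the induction. Finally, only stages with $\ell_k\le w$ produce diagrams of weight $w$. ∎

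### D. Coefficients

We now define all coefficients for every $u$, whether or not it is resonant. For a diagram $T$ of weight $w$, let $Q_T$ be the product of its inverse denominators, of which there are at most $w$. Put

$$\Pi_T=\prod_\Delta\max(1,|\Delta|^{-1}).$$

Let $G_T$ be the set of parameters on which $\Pi_T\le K^{2w}$ and each denominator obeys $|\Delta|\ge\Theta\eta^w$, with its own $\Theta$. We replace $Q_T$ by a Lipschitz extension from $G_T$ in the variables $u_{I_T}$, or by zero if $G_T$ is empty. The extended coefficients are the ones used in (S4) and in the resummation.

**Lemma 5.** The extensions can be chosen so that the following hold.

1. Leaf coefficients have $\|\cdot\|_{\rm Lip}\le\epsilon^w$.
2. Diagram coefficients have $\|\cdot\|_{\rm Lip}\le(\epsilon K^3)^w$ and depend only on $u_{I_T}$.
3. In (S4), the Lipschitz constant of $\Delta-\Delta^0$ in $u_y$ is at most $\epsilon^{\max(10,\operatorname{dist}(y,S))/2}$.

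*Proof.* We use induction on the stage. A term $F$ in (S4) contributes a dependence on $u_y$ only if $I_F$ contains $y$ and meets $S$. Item 3 then follows from item 2 for $\mathcal T_k$ and Lemma 4.

By (A3) and item 3, each denominator of $T$ has Lipschitz constant at most $2w\Theta/\eta$. Take $u,u'\in G_T$, and put $t=2w^2\eta^{-w-1}|u-u'|$. Each ratio $\Delta(u)/\Delta(u')$ is within $t/w$ of one. If $t\le1$, this gives

$$|Q_T(u)-Q_T(u')|\le2tK^{2w}.$$

For $t>1$ the same inequality follows from $|Q_T|\le K^{2w}$. Extend the real and imaginary parts by McShane's theorem [12], preserving their bounds and Lipschitz constants. Then

$$\|Q_T\|_{\rm Lip}\le2K^{2w}(1+4w^2\eta^{-w-1})\le K^{3w},$$

which proves item 2.

A new leaf of length $n$ collects raw diagrams with a fixed left end and $w\ge n/\beta$. Its coefficient has norm at most $\sum_{w\ge n/\beta}(C\epsilon K^3)^w$. This is at most $\epsilon^n$, because $2C\epsilon K^3\le\epsilon^\beta$. ∎

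### E. Geometry of a regular diagram

Fix a regular diagram of weight $w$. Let $\mathcal C$ be the set of sites covered by at least two leaves. For a marked vertex $v$, let $\hat I_v$ be the set of sites within distance $\ell_v$ of $I_v$. Call $v$ *crowded* if $|\hat I_v\cap\mathcal C|\ge\ell_v/10$, and *isolated* otherwise.

**Lemma 6.**

(i) The maximal crowded vertices have total weight at most $101(1-\beta)w$.

(ii) Each isolated vertex can be assigned one of the two slots $(\min S_v,-)$ and $(\max S_v,+)$ so that no slot is used more than $448$ times.

*Proof of (i).* Let $n(x)$ be the number of leaves covering $x$. Regularity gives $\sum_x(n(x)-1)_+\le(1-\beta)w$, and in particular $|\mathcal C|\le(1-\beta)w$.

For crowded $v$, (S3) gives $|\hat I_v|\le5\ell_v\le50|\hat I_v\cap\mathcal C|$. A finite family of intervals has a subfamily with the same union that covers each site at most twice. The union of the crowded intervals therefore has size at most $100|\mathcal C|$.

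Maximal crowded vertices have disjoint sets of leaves. Their total weight is at most the sum of $n(x)$ over that union, which proves (i).

*Proof of (ii).* Let $\bar S_v=[\min S_v,\max S_v]$. We first claim that, for every site $x$ and every $j\ge0$,

$$\#\{v\text{ isolated}:\ x\in\bar S_v,\ 2^j\le|\bar S_v|<2^{j+1}\}\le112.\tag{S5}$$

No three of these vertices are pairwise incomparable in the tree. Otherwise one of their three intervals, which share $x$, would be covered by the other two and so lie in $\mathcal C$. By Dilworth's theorem, the vertices form at most two chains.

Their active sets lie in $Z=[x-2^{j+1},x+2^{j+1}]$, and $|Z|\le12\ell_v$ by (S3). Suppose a chain has $57$ members. By (F1) and $(5/4)^{14}>20$, it contains nested vertices $v_0,v_1,v_2,v_3$ with

$$\ell_{v_0}\ge|Z|,\qquad \ell_{v_{i+1}}\ge20\,\ell_{v_i}.$$

Consider the subtrees merged in along the path from $v_i$ to $v_{i+1}$, and let $Y_i$ be the union of their intervals. Group these subtrees into components by intersection of intervals. We show that every component meets $Z$.

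Suppose one does not. Let $t$ be its first subtree, and let $y\notin Z$ be a site linking $t$ to the path. No earlier subtree contains $y$, since it would belong to the same component. Hence $y\in I_{v_i}$, and $y$ is inactive on the path before this merger. So $y$ is active in $t$.

Since $y$ is inactive in $v_{i+1}$, some later subtree $t'$ is also active at $y$. By (F2), the three intervals $I_{v_i},I_t,I_{t'}$ have length at least $\beta\ell_{v_i}$, and all contain $y$. Two of them share at least $\beta\ell_{v_i}/2$ consecutive sites starting at $y$. Their sets of leaves are disjoint, so $v_i$ is crowded, a contradiction.

Therefore $Y_i\cup Z$ is an interval. Also

$$|Y_i|\ge\beta\ell_{v_{i+1}}-\tfrac94\ell_{v_i}\ge|Z|+2\ell_{v_0},$$

so $Y_i$ covers at least $\ell_{v_0}$ consecutive sites next to one end of $Z$. Two of $Y_0,Y_1,Y_2$ do so at the same end, and they come from disjoint sets of leaves. This makes $v_0$ crowded. The contradiction proves (S5).

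Now take any nonempty set $\mathcal R$ of isolated vertices. The points $\min S_v-\frac12$ and $\max S_v+\frac12$, for $v\in\mathcal R$, cut the line into bounded gaps $G$. There are fewer gaps than slots available to $\mathcal R$. Each $\bar S_v$ is a union of gaps, so (S5) gives

$$|\mathcal R|=\sum_G\ \sum_{v\in\mathcal R:\,\bar S_v\supset G}\frac{|G|}{|\bar S_v|}\le112\sum_G\ \sum_{j:\,2^{j+1}>|G|}|G|2^{-j}\le448\,\#\{G\}.$$

Hall's marriage theorem, applied with $448$ copies of each slot, gives the assignment. ∎

### F. Products of denominators

Let $\Pi_T^{\rm iso}$ be the part of $\Pi_T$ carried by the isolated vertices.

**Lemma 7.** Every regular diagram satisfies $\mathbb P(\Pi_T^{\rm iso}>K^{w/2})\le(9\eta)^w$.

*Proof.* By Lemma 6(ii), the isolated denominators split into $2\cdot3\cdot448\,m=N$ classes with the following property. Within a class the assigned sites are distinct and congruent modulo $m$, and they are all rightmost, or all leftmost, active sites.

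By reflection it suffices to treat a class $\Delta_1,\dots,\Delta_n$ with rightmost active sites $x_1<\dots<x_n$. Put $f_i=\operatorname{Re}(\zeta_i\Delta_i)$, with $\zeta_i$ the phase in (A3) for the site $x_i$. Fix all other parameters. By (A1), (A3) and Lemma 5, every difference quotient $q_{ij}$ of $f_i$ in $u_{x_j}$ obeys

$$q_{ii}\ge\tfrac34,\qquad |q_{ij}|\le2\epsilon^{-P}\ \ (j<i),\qquad |q_{ij}|\le\epsilon^{m(j-i)/2}\ \ (j>i).$$

Multiplying $q_{ij}$ by $\epsilon^{(P+1)(i-j)}$ is a similarity transformation. It leaves off-diagonal entries of modulus at most $2\epsilon^{|i-j|}$. By Gershgorin's theorem, every matrix with these bounds has $|\det|\ge2^{-n}$.

Changing one coordinate at a time writes $f(u)-f(u')$ as such a matrix applied to $u-u'$. So $f$ is injective, and its Jacobian is at least $2^{-n}$ almost everywhere. By the area formula, $(f_1,\dots,f_n)$ has a density bounded by $2^n$. The same argument applies to every subclass.

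Use $\max(1,|\Delta_i|^{-1/2})\le1+|f_i|^{-1/2}\mathbf 1_{|f_i|<1}$ and expand the product. Since $\int_{-1}^1|f|^{-1/2}df=4$,

$$\mathbb E\prod_i\max(1,|\Delta_i|^{-1/2})\le9^n\le9^w .$$

Hölder's inequality over the $N$ classes gives $\mathbb E(\Pi_T^{\rm iso})^{1/2N}\le9^w$. Markov's inequality and $K^{1/4N}=1/\eta$ finish the proof. ∎

### G. Convergence

We impose two non-resonance conditions.

**(N1)** Every expression (S4) with $|I|\ge\beta\ell_k$ satisfies $|\Delta|\ge\Theta\eta^{|I|}$.

**(N2)** Every regular raw diagram satisfies $\Pi_T^{\rm iso}\le K^{w/2}$.

By (A3) and Lemma 5, a suitable $\operatorname{Re}(\zeta\Delta)$ increases in one parameter at rate at least $\Theta/2$. So each instance of (N1) fails with probability at most $4\eta^{|I|}$. There are at most $n16^n$ instances on an interval of length $n$. Together with Lemmas 4 and 7, this shows that some condition on a given interval of length $n$ fails with probability at most $(C\eta)^n$.

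Let $B_I$ be the event that a condition fails on some interval whose intersection with the chain is $I$. It depends only on $u_I$, and

$$\mathbb P(B_I)\le\sum_{n\ge|I|}n(C\eta)^n\le\eta^{|I|/2}.$$

Assume that no $B_I$ occurs. We show by induction that $\Pi_T\le K^w$ on $\mathcal T_k$. Given this at stage $k$, (N1) gives $\Pi\le(K\eta^{-3})^w\le K^{2w}$ for every generator. The bound $K^{2w}$ then holds for every raw diagram too.

The subtree below a marked vertex is a generator. For a regular raw diagram, (N2) and Lemma 6(i) therefore give

$$\Pi_T\le K^{w/2}K^{202(1-\beta)w}\le K^w .$$

This closes the induction.

Hence $u\in G_T$ for every diagram. The extensions coincide with the true coefficients, and the algebra of Sec. I B is exact. Lemmas 4 and 5 give (S1) and the convergence of $U$. Diagonal members of $\mathcal T_k$ are never removed, and the off-diagonal ones have total norm at most $L\epsilon^{\ell_k/2}\to0$. This proves Proposition 3. ∎

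## II. Structure of the Lindblad generator

### A. Admissible cells

Let $\delta=h^{-b}$, where the small absolute constant $b$ is fixed in Sec. II C. Throughout, $h$ is large in terms of $J,g,\gamma$, and $c',C'$ may depend on these three parameters.

Divide $[-h,h]$ into equal cells of length between $\delta^7h/2$ and $\delta^7h$. Describe $h_x$ by its cell and its relative position $u_x\in[0,1]$ in that cell. A sequence of cells is *admissible* if the following hold throughout their product:

1. $|h_x|\ge\delta h$ for all $x$;
2. $\big||h_x|-|h_{x+1}|\big|\ge\delta h$ for all bonds;
3. for dephasing, $|R_x^2|\ge\delta h^{-4}$ whenever $s_{x-1}=-s_{x+1}\ne0$.

Each condition involves at most three adjacent cells and fails with probability at most $C'\delta$. This is clear for the first two.

For the third, assume the first on the three cells. Write

$$R_x^2=\gamma^2p_x^2-(1-p_x)k^2,\qquad k=\kappa_x/\chi_x .$$

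The number $k$ does not depend on $h_x$. In the present case, $p_x$ and $|k|$ are at most $C'\delta^{-2}h^{-2}$, and they vary by at most $C'\delta^4h^{-2}$ across the cells. So $R_x^2$ varies by at most $C'\delta^2h^{-4}$. It is monotone in $|h_x|$, with slope at least $c'h^{-5}$ in modulus. These two facts give the probability bound.

Fix admissible cells. We write $F\lesssim h^n$ if $\|F\|_{\rm Lip}\le\delta^{-C}h^n$, entrywise for local matrices, with an absolute exponent $C$.

### B. The part that conserves the coherences

With $\sin\theta=g/\omega$ we have

$$\hat Z=\chi\hat\tau^z-\sin\theta\,\hat\tau^x,\qquad \hat X-i\hat Y=\sin\theta\,\hat\tau^z+(1+\chi)\hat\tau^--(1-\chi)\hat\tau^+ .$$

Note that $s_x=\frac12[\hat\tau_x^z,\cdot]$. The map $f_x=\frac12\{\hat\tau_x^z,\cdot\}$ exchanges $|0\rangle$ and $|z\rangle$ and annihilates $|\pm\rangle$. Moreover,

$$[\hat\tau_x^z\hat\tau_y^z,\cdot]=2(s_xf_y+f_xs_y).$$

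Substitution gives $\mathcal L^\dagger=\mathcal G_0+\mathcal V_1+\mathcal V_2$, where

$$\mathcal G_0=\sum_x(2i\omega_xs_x+i\kappa_xf_x+\mathcal K_x).$$

The on-site map $\mathcal K$ annihilates $\hat1$. With $\hat n=(\hat1+\hat\tau^z)/2$, it acts by

$$\text{dephasing:}\quad \hat\tau^\pm\mapsto-\gamma(2-p)\hat\tau^\pm,\qquad \hat\tau^z\mapsto-2\gamma p\,\hat\tau^z,$$

$$\text{damping:}\quad \hat\tau^\pm\mapsto-\gamma(1+p/2)\hat\tau^\pm,\qquad \hat n\mapsto-\gamma(2-p)\hat n .$$

The terms of $\mathcal V_1$ are $\lesssim h^{-1}$. Each changes $s$ at one site, or by $\pm1$ at each of two adjacent sites. The on-site terms of $\mathcal V_2$ occur only for damping and are $\lesssim h^{-4}$.

For fixed $s$, the operator $\mathcal G_0$ is a sum of independent $2\times2$ blocks and scalars. Let $W_x$ fix $|\pm\rangle_x$ and send $|0\rangle_x,|z\rangle_x$ to the eigenvectors of the block at $x$:

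$$\text{dephasing:}\quad \hat1+y\hat\tau^z,\quad \hat\tau^z-y\hat1,\qquad y=\frac{i\kappa}{\gamma p+R},$$

$$\text{damping:}\quad \hat1+y\hat n,\quad 2\hat n,\qquad y=\frac{2i\kappa}{\gamma(2-p)-2i\kappa}.$$

The eigenvalues are those in the table of the main text. Each $W_x$ conserves $s$ and is controlled by $s_{x\pm1}$, so these gates commute. Their product $W$ satisfies $W^{-1}\mathcal G_0W=\sum_xd_x$.

In both cases $|y|\le1$, and $W_x|0\rangle=|0\rangle$ when $\kappa_x=0$. For damping the determinant of the block is constant. For dephasing it equals $2R/(\gamma p+R)$, and there are three cases:

- $k$ vanishes identically;
- $|k|\ge|J|>0$;
- $s_{x-1}=-s_{x+1}\ne0$, so that condition 3 applies.

In each case $W_x^{\pm1}\lesssim1$. The derivatives of $d_x-2i\omega_xs_x$ are at most $\delta^{-C}h^{-2}$ in modulus.

### C. Verification of the assumptions

**Transversality.** Let $x$ be active in a transition, and let $\Delta^0$ be the change of $\sum_yd_y$.

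If $s_x$ changes, the term $2i\omega_xs_x$ dominates $\partial_x\Delta^0$. Since $d\omega_x/dh_x=\chi_x$, we get $\Theta_x\ge c'\delta^7h$.

Otherwise the labels at $x$ are $0$ and $z$. Then $s_x=0$, so $u_x$ enters only $d_x$. The derivative $\partial_xp_x$ has a fixed sign and modulus at least $c'\delta^7h^{-2}$.

For damping, $\operatorname{Re}\partial_x\Delta^0=\pm\gamma\,\partial_xp_x$. For dephasing, $\partial_x\Delta^0=\pm\partial_x(R_x+R_x')$, where the two roots belong to the two configurations, and

$$\frac{\partial R}{\partial p}=\frac{2\gamma^2p+k^2}{2R}.$$

If $R$ is real, this is at least $\gamma$. If $R$ is imaginary, then $|R|\le|k|$. The derivative is then negative imaginary, with modulus at least $|k|/2+\gamma^2p/|k|\ge c'\delta^2$. After multiplication by $e^{i\pi/4}$, both contributions have positive real part. Thus $\Theta_x\ge c'\delta^9h^{-2}$ for either dissipator.

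All derivatives of $\Delta^0$ are at most $C'h$, and they are at most $\delta^{-C}h^{-2}$ if no $s_y$ changes. After multiplying the generator by $\Lambda=\delta^{-10}h^2$, we obtain

$$\Theta_x\ge1,\qquad |\partial_y\Delta^0|\le\min(\delta^{-C}\Theta,\,h^4).\tag{S6}$$

**Removal of $\mathcal V_1$.** Expand $W^{-1}\mathcal V_1W$ in units of bounded length. There are boundedly many per site, their coefficients are $\lesssim h^{-1}$, and they change $s$ in the same way as before. By conditions 1 and 2, their denominators satisfy $|\Delta^0|\ge\delta h$ and $1/\Delta^0\lesssim h^{-1}$.

Eliminate these terms by (S2), using $A=T/\Delta^0\lesssim h^{-2}$. Order the gates in a bounded number of layers, with disjoint supports in each layer. Every new term has bounded range and contains a factor $A$ and a term of $\mathcal V_1$ or $\mathcal V_2$. The whole remaining perturbation is therefore $\lesssim h^{-3}$.

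Expand it in units of a common length $r_0\ge10$, an absolute constant, chosen so that each coefficient depends only on the parameters in its interval. After multiplication by $\Lambda$, the coefficients are $\lesssim h^{-1}$. Set

$$\epsilon=h^{-1/(2r_0)},\qquad P=8r_0,\qquad \eta=\epsilon^a .$$

Choose $b$ so small that each of the finitely many factors $\delta^{-C}$ in Secs. II and III is at most $1/\eta$. Then (A1) and (A2) hold, and (S6) gives (A3).

Outside the events $B_I$, Proposition 3 now diagonalizes the Lindbladian by $\mathcal U=WU$. From here on $U$ includes the preliminary gates. The gates still satisfy (S1), with $2\epsilon^{n/2}$ on the right.

## III. Proof of Theorem 1 and Corollary 2

### A. Removing resonances

Let $\Omega_L$ consist of the samples with admissible cells for which no $B_I$ occurs.

We use two published results. Suppose finitely many events $B$ depend on independent variables, and some numbers $y_B\in(0,1)$ satisfy

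$$\mathbb P(B)\le y_B\prod_{B'\sim B}(1-y_{B'}),$$

where $B'\sim B$ means that the two distinct events share a variable. Then no event occurs with probability at least $\prod_B(1-y_B)$ [13]. Furthermore, repeatedly redrawing the variables of an occurring event ends in a configuration with no event. The expected number of redrawings of $B$ is at most $y_B/(1-y_B)$ [14].

For interval events with $\mathbb P(B_I)\le\xi^{|I|}$ and small $\xi$, the choice $y_I=(2\xi)^{|I|}$ meets the hypothesis. No event occurs with probability at least $e^{-C\xi L}$, and a given site is redrawn with probability at most $C\xi$.

Apply this first to the cells, with $\xi=(C'\delta)^{1/3}$. The positions $u_x$ remain independent and uniform. Given the cells, apply it to the positions, with $\xi=\eta^{1/2}$. This proves (a).

### B. Integrals of motion

**Lemma 8.** Let $U'$ be an ordered product of any subfamily of the gates $1\pm A_i$, each used at most once. If $X$ is supported on a set $Y$, then

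$$U'XU'^{-1}=X+\sum_{Y'\supset Y}X_{Y'},\qquad \sum_{Y'}\epsilon^{-|Y'\setminus Y|/4}\|X_{Y'}\|\le(e^{\epsilon|Y|}-1)\|X\|.$$

Here $X_{Y'}$ is supported on $Y'$, and every component of $Y'$ meets $Y$.

*Proof.* We use a standard cluster bound, in the spirit of Ref. [15]. A gate that meets the current support adds a term on the union, with relative norm at most $3\|A_i\|$. Other gates act trivially.

Take a finite product and number its gates in the order of application. Put

$$z_i=3\|A_i\|\epsilon^{-|I_i|/4},\qquad t_i(x)=\sum_{j\ge i,\ I_j\ni x}z_je^{|I_j|}.$$

By (S1), $t_i(x)\le\epsilon$. Let $\phi_i(Y)$ be the sum of $\prod z_j$ over subsequences of the gates $j\ge i$ in which each gate meets the support accumulated so far. Then

$$\phi_i(Y)=\phi_{i+1}(Y)+\mathbf 1_{I_i\cap Y\ne\emptyset}\;z_i\,\phi_{i+1}(Y\cup I_i).$$

Backward induction gives $\phi_i(Y)\le\exp\sum_{x\in Y}t_i(x)\le e^{\epsilon|Y|}$. Subtracting the empty subsequence proves the bound, which passes to infinite products. ∎

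Conjugation by $W$ enlarges a support $Y'$ by distance at most two and multiplies the norm by at most $\eta^{-|Y'|}$. Apply Lemma 8 to $|a\rangle\langle a|_x$, and collect the terms with $|Y'\setminus Y|=j-1$. After conjugation by $W$ they have norm at most $\epsilon^{j/5}$.

The bound on $\Phi_I$ follows from (S1) after dividing by $\Lambda\ge h^2$ and trimming intervals to the chain. This proves (b).

### C. Operator-space entanglement

Fix a cut. Write $W=B_0W_0$, where $B_0$ contains the two gates next to the cut. Let $U_0$ be $U$ with all gates that cross the cut deleted. Both $W_0$ and $U_0$ factorize across the cut. Moving the crossing gates to the left gives

$$WU=B_0B\,W_0U_0,\qquad B=\prod_{i\text{ crossing}}(1-\tilde A_i).$$

Each $\tilde A_i$ is $A_i$ conjugated by $W_0$ times a subproduct of $U_0$. A unit is a tensor product across the cut, so $\tilde A_i$ is one too. Lemma 8 gives $\|\tilde A_i\|\le(2/\eta)^{|I_i|}\|A_i\|$, and hence $\sum_i\|\tilde A_i\|\le\epsilon$. Therefore $B-1$ is a sum of tensor products of total norm at most $2\epsilon$.

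Let $\psi=W_0U_0|\alpha\rangle$, which is a product vector. Write $\|\cdot\|_*$ for the sum of Schmidt coefficients. The operator $B_0$ acts on at most two sites on each side, and $\|B_0^{\pm1}\|\le\delta^{-C}$. Thus

$$\|B_0\psi\|_*\le16\|B_0\psi\|,\qquad \|B_0(B-1)\psi\|_*\le C\epsilon\,\delta^{-C}\|B_0\psi\|\le\tfrac12\|B_0\psi\|.$$

The normalized eigenstate has $\|\cdot\|_*\le33$. Its OSEE is at most its Rényi entropy of order $1/2$, which is at most $2\ln33<7$. The operator $(\mathcal U^{-1})^\dagger$ has the same structure, so the argument also covers the eigenstates of $\mathcal L$. This proves (c).

### D. Decay rates

Let $\mathbf 0$ be the configuration with all labels $0$. It has $d_x=0$ for all $x$. By (b),

$$\Big|\lambda_\alpha-\lambda_{\mathbf 0}-\sum_xd_x(\alpha)\Big|\le|\alpha|h^{-2-c},$$

after decreasing $c$ if necessary. The table shows that $\operatorname{Re}d_x\le0$ always, and that $\operatorname{Re}d_x\le-\gamma p_x\le-c'h^{-2}$ when $\alpha_x\ne0$. Hence $\lambda_{\mathbf 0}$ is the unique eigenvalue of largest real part.

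The spectrum of $\mathcal L^\dagger$ lies in the closed left half-plane, and $\mathcal L^\dagger\hat1=0$. So $\lambda_{\mathbf 0}=0$, which proves (1). The rates quoted in the main text follow from $p_x\le g^2\delta^{-2}h^{-2}$, since at most $3|\alpha|$ of the $d_x(\alpha)$ are nonzero.

It also follows that $\mathcal U|\mathbf 0\rangle\propto|\mathbf 0\rangle$. As $W|\mathbf 0\rangle=|\mathbf 0\rangle$, we get $U|\mathbf 0\rangle\propto|\mathbf 0\rangle$. Let $Y$ be the support of $\alpha$, and put $X=\prod_{x\in Y}|\alpha_x\rangle\langle0|_x$. Then

$$\mathcal U|\alpha\rangle\propto\hat O_\alpha:=W\,(UXU^{-1})|\mathbf 0\rangle=W|\alpha\rangle+\sum_{Y'}WX_{Y'}|\mathbf 0\rangle .$$

The first term is the product operator described in (d). On $X_{Y'}|\mathbf 0\rangle$, only the gates $W_x$ within distance one of $Y'$ act nontrivially, and their entries are bounded. The resulting observable has operator norm at most $C^{|Y'|}\|X_{Y'}\|$. Collecting the terms with $|Y'\setminus Y|=j-1$ and using Lemma 8 gives $\|\hat O_{\alpha,j}\|\le C^{|\alpha|}\epsilon^{j/5}$. This proves (d). ∎

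### E. Unmodified chains

By (a), the segment in Corollary 2 lies in $\Omega_{3n}$ with probability at least $1-3nh^{-c}\ge1-3h^{-c/2}$. On observables in the segment, the full generator differs from that of the segment only through the two boundary bonds. For $\alpha$ supported in the middle third, these bonds commute with $\hat O_{\alpha,j}$ unless $j\ge n$. Therefore

$$\|(\mathcal L^\dagger-\lambda_\alpha)\hat O_\alpha\|\le4|J|\sum_{j\ge n}C^nh^{-cj}\le e^{-n}.$$

The map $e^{t\mathcal L^\dagger}$ is a contraction in operator norm, and $\operatorname{Re}\lambda_\alpha\le0$. Duhamel's formula gives the corollary. ∎
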